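\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\title[Principal symbols and radial part formulas]
{Principal symbols and the radial part formulas for non-invariant elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
 \newtheorem{thm}{Theorem}[section]
 \newtheorem{lem}[thm]{Lemma}
 \newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
 \newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
 \newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Lim}{lim}
\newcommand{\Lieg}{{\mathfrak g}}
\newcommand{\Lien}{{\mathfrak n}}
\newcommand{\Liea}{{\mathfrak a}}
\newcommand{\Liek}{{\mathfrak k}}
\newcommand{\Liem}{{\mathfrak m}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
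\newcommand{\bH}{{\mathbf H}}
\newcommand{\bD}{{\mathbf D}}
\newcommand{\sT}{{\mathscr T}}
\newcommand{\sF}{{\mathscr F}}
\newcommand{\reg}{{\mathrm{reg}}}
\newcommand{\ttt}{{2\to2}}
\newcommand{\oto}{{1\to1}}
\newcommand{\trans}{{}^{\mathrm t}}

\begin{document}

\begin{abstract}
Oda's radial part formulas describe, in terms of Cherednik operators,
the actions of $U(\Lieg_\CC)^K$ and $U(\Lieg_\CC)$ on certain
non-$K$-invariant functions on a Riemannian symmetric space $G/K$.
We give a short proof of both formulas in their full generality.
It rests on the observation that a radial part commuting with the
Laplacian has a constant principal symbol, so that it can be reduced to
zero, one order at a time, by subtracting Cherednik operators.
Neither series expansions nor the generalized Harish-Chandra isomorphism
is used. The $W$-equivariance of the generalized Harish-Chandra
homomorphism, on which the original proof depends, comes out of the same
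argument.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}
Throughout the paper $G$ is a real Lie group whose Lie algebra $\Lieg$ is
semisimple, and an Iwasawa decomposition $\Lieg=\Liek+\Liea+\Lien$ is
chosen once and for all. As in \cite{O2}, $G$ need not be connected: we
ask only that $\Ad(G)$ consist of inner automorphisms of $\Lieg_\CC$ and
that $K=N_G(\Liek)$ be compact. We write $\theta$ for the Cartan
involution, $B$ for the Killing form, $\Sigma\supset\Sigma^+$ for the
restricted roots and the positive ones, $M$ for the centralizer of
$\Liea$ in $K$, $\Liem$ for its Lie algebra, and $W=N_K(\Liea)/M$ for the
Weyl group. Put $m_\alpha=\dim\Lieg_\alpha$ and
$\rho=\frac12\sum_{\alpha\in\Sigma^+}m_\alpha\alpha$.
The left and right regular actions of $G$ and $U(\Lieg_\CC)$ on
$C^\infty(G)$ are denoted by $\ell$ and $r$. Identifying $A=\exp\Liea$
with $\Liea$, we have the restriction map
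\[
\gamma_0:C^\infty(G/K)\longrightarrow C^\infty(\Liea),\qquad
\gamma_0(f)(x)=f(e^xK).
\]
If $\Delta\in U(\Lieg_\CC)$ is congruent to $\Delta_0\in S(\Liea_\CC)$
modulo $\Lien_\CC U(\Lieg_\CC)+U(\Lieg_\CC)\Liek_\CC$, its image under the
\emph{Harish-Chandra homomorphism} is the polynomial
$\gamma(\Delta)=\Delta_0(\cdot+\rho)$ on $\Liea_\CC^*$.

The Cherednik operators \cite{Ch} give a representation $\sT$ of a graded
Hecke algebra $\bH\supset S(\Liea_\CC)$ on $C^\infty(\Liea)$, and the
classical radial part formula reads
\begin{equation}\label{eq:classical}
\gamma_0\bigl(r(\Delta)f\bigr)=\sT\bigl(\gamma(\Delta)\bigr)\gamma_0(f)
\qquad\bigl(\Delta\in U(\Lieg_\CC)^K,\ f\in C^\infty(G/K)^{\ell(K)}\bigr).
\end{equation}
The main result of Oda's paper \cite{O2} is a twofold extension of
\eqref{eq:classical}. To describe it briefly, let $E$ and $V$ be
\emph{single-petaled} $K$-types (Definition \ref{defn:K}) and
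$\Phi\in\Hom_K(V,C^\infty(G/K))$. The first formula
\cite[Theorem 5.1]{O2} says that \eqref{eq:classical} remains true for
$f=\Phi[v]$ with $v\in V^M$. The second \cite[Theorem 7.3]{O2} allows
non-invariant operators as well. A generalization of $\gamma$ attaches to
each $\Psi\in\Hom_K(E,U(\Lieg_\CC)\otimes_{U(\Liek_\CC)}V)$ a linear map
$\Gamma^E_V(\Psi):E^M\to\bH\otimes_{\CC W}V^M$. If $e\in E^M$,
$\Psi[e]=\sum_i\Delta_i\otimes v_i$ and
$\Gamma^E_V(\Psi)[e]=\sum_jh_j\otimes u_j$, the formula is
\begin{equation}\label{eq:intro}
\gamma_0\Bigl(\sum_i\ell(\Delta_i)\Phi[v_i]\Bigr)
=\sum_j\sT(\theta_\bH h_j)\,\gamma_0(\Phi[u_j]),
\end{equation}
where $\theta_\bH$ is an involution of $\bH$. The complete statements
concern arbitrary $M$-spherical $K$-types. They are Theorems
\ref{thm:I} and \ref{thm:II} below, and our purpose is to prove them
simply.

The proof in \cite{O2} compares the two sides of \eqref{eq:intro}. Both
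are expanded in power series of the $e^\alpha$ on a Weyl chamber, and
commutation with the Casimir element shows that the series are determined
by their constant terms. To make this comparison one has to know
beforehand that $\Gamma^E_V(\Psi)$ is a $W$-homomorphism
\cite[Theorem 6.5 (i)]{O2}, and this is the deep part of the proof. It is
obtained by lifting $W$-harmonic polynomials through the generalized
Harish-Chandra isomorphism of the earlier paper
\cite[Theorems 4.7 and 4.11]{O1}.

We start instead from the left-hand side of \eqref{eq:intro} alone. It is
given by a $W$-equivariant matrix differential operator $D$ which
commutes with the Heckman-Opdam Laplacian. Hence the principal symbol of
$D$ does not vary along straight lines; as it has a limit at infinity, it
has constant coefficients (Lemma \ref{lem:symbol}). We can therefore lower
the order of $D$ by subtracting an equivariant matrix of Cherednik
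operators, and by induction $D$ is itself such a matrix
(Proposition \ref{prop:key}). Its limit at infinity shows that this
matrix is $\Gamma^E_V(\Psi)$. This gives \eqref{eq:intro} and the
$W$-equivariance of $\Gamma^E_V(\Psi)$ at the same time.
Lemma \ref{lem:symbol} also takes the place of the power series in the
proof of the first formula.

The study of radial parts at infinity goes back to Harish-Chandra
\cite{HC}. From \cite{O2} we keep the idea of using the commutation with
the Casimir element block by block. The preparatory lemmas of
\S\S\ref{sec:K} and \ref{sec:rad} are known in substance
(cf.~\cite{HC,O1,O2}) and are proved here in full. The equation for the
principal symbol in Lemma \ref{lem:symbol} is the one behind Berezin's
lemma \cite{Be}, a standard tool for quantum integrable systems
(cf.~\cite{Os}). For trivial $W$-modules, Proposition \ref{prop:key} is
the description by Heckman and Opdam of the invariant differential
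operators commuting with their Laplacian (see \cite[Part I]{HS}); a
symbol argument of the same kind is applied to a Calogero-Sutherland
operator in \cite[Proposition 4.3.5]{CG}. What we add is the version for
arbitrary $W$-modules, and its use in place of the results of \cite{O1}.

Apart from the basic structure theory of $G$ and $\bH$, we quote only
Proposition \ref{prop:Cherednik} on Cherednik operators and, for the first
formula, Harish-Chandra's inclusion
$\gamma(U(\Lieg_\CC)^K)\subset S(\Liea_\CC)^W$ \cite{HC}.
No result of \cite{O1} or \cite{O2} is assumed.

\section{$K$-types and restriction}\label{sec:K}
For $\alpha\in\Sigma$ define $H_\alpha\in\Liea$ by
$\alpha=B(H_\alpha,\cdot)$, put $|\alpha|^2=\alpha(H_\alpha)$, and let
$s_\alpha\in W$ be the reflection in $\alpha$. We give $\Lieg_\alpha$ the
inner product $-B(\cdot,\theta\,\cdot)$, choose $E_\alpha$ on the sphere
of radius $\sqrt2/|\alpha|$, and put $Z_\alpha=E_\alpha+\theta E_\alpha$.
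Then $E_\alpha$ and $-\theta E_\alpha$ are the nilpotent members of an
$\mathfrak{sl}_2$-triple, and $\exp(\frac\pi2Z_\alpha)\in N_K(\Liea)$
represents $s_\alpha$.

From now on $E$ and $V$ are irreducible unitary representations of $K$
which are $M$-spherical, that is, have non-zero $M$-fixed vectors. The
orthogonal projection $V\to V^M$ is written $p^V$.

\begin{defn}[\cite{O1,O2}]\label{defn:K}
Put
\begin{align*}
V^M_1&=\bigl\{v\in V^M;\ Z_\alpha(Z_\alpha^2+4)v=0
\text{ for all }\alpha\in\Sigma\bigr\},\\
V^M_2&=V^M\cap S,\quad\text{where }
S=\sum_{\alpha\in\Sigma,\ m\in M}m\,Z_\alpha(Z_\alpha^2+4)V.
\end{align*}
These are $V^M_{\mathrm{single}}$ and $V^M_{\mathrm{double}}$ in the
notation of \cite{O2}. One calls $V$ \emph{single-petaled} when
$V^M_1=V^M$.
\end{defn}

For an orthonormal basis $\{X_{\alpha,i}\}$ of $\Lieg_\alpha$ put
$\Omega_\alpha=\sum_i(X_{\alpha,i}+\theta X_{\alpha,i})^2\in U(\Liek_\CC)$.

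\begin{lem}\label{lem:K}
{\normalfont (i)} $V^M=V^M_1\oplus V^M_2$ is an orthogonal sum of
$W$-modules.

\noindent{\normalfont (ii)} $\Omega_\alpha$ preserves both summands and
acts on $V^M_1$ by $-m_\alpha|\alpha|^2(1-s_\alpha)$.
\end{lem}
\begin{proof}
We first check Kostant's observation \cite{Ko} that $\pm\Ad(M)E_\alpha$ is
the whole sphere. If $Y\in\Lieg_\alpha$ is orthogonal to
$[\Liem+\Liea,E_\alpha]$, then $[E_\alpha,\theta Y]\in\Liem+\Liea$ is
$B$-orthogonal to $\Liem+\Liea$ and so vanishes. Since $\ad E_\alpha$ is
injective on $\Lieg_{-\alpha}$ by $\mathfrak{sl}_2$-theory, $Y=0$. Thus
$\Lieg_\alpha=[\Liem,E_\alpha]+\RR E_\alpha$, and the compact orbit
$\Ad(M)E_\alpha$ is open in the sphere, which gives the claim.

It follows that $V^M_1$ is the same for all choices of the $E_\alpha$, and
in particular is $W$-stable. As $Z_\alpha(Z_\alpha^2+4)$ is
skew-Hermitian, $V^M_1=V^M\cap S^\perp$. Taking $M$-invariants in
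$V=S^\perp\oplus S$ we get (i).

On the kernel of $Z_\alpha(Z_\alpha^2+4)$ the eigenvalues of $Z_\alpha$
lie in $\{0,\pm2\sqrt{-1}\}$, so that
$Z_\alpha^2=-2\bigl(1-\exp(\frac\pi2Z_\alpha)\bigr)$ there. Applying this
with $E_\alpha=\sqrt2X_{\alpha,i}/|\alpha|$ and summing over $i$ gives the
action of $\Omega_\alpha$ on $V^M_1$. Finally $\Omega_\alpha$ is
Hermitian, and it commutes with $M$ because it does not depend on the
basis. Hence it preserves $V^M_2$ as well.
\end{proof}

Let $\Phi\in\Hom_K(V,C^\infty(G/K))$. The map $\gamma_0\circ\Phi$ is
$N_K(\Liea)$-equivariant, with $M$ acting trivially on $C^\infty(\Liea)$.
So it factors as
\begin{equation}\label{eq:factor}
\gamma_0\circ\Phi=\Gamma_0^V(\Phi)\circ p^V
\quad\text{with }\Gamma_0^V(\Phi)\in\Hom_W(V^M,C^\infty(\Liea)).
\end{equation}
The restriction of $\Gamma_0^V(\Phi)$ to $V^M_1$ is denoted by
$\tilde\Gamma_0^V(\Phi)$, and we write $\Phi\in\Hom_K^\ttt$ when
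$\Gamma_0^V(\Phi)$ vanishes on $V^M_2$. Let $\Liea_\reg$ be the set of
regular elements of $\Liea$, $\Liea_+$ the positive chamber, and
$\Liea_-=-\Liea_+$.

\begin{lem}\label{lem:lift}
Every $\varphi\in\Hom_W(V^M,C_{\mathrm c}^\infty(\Liea_\reg))$ is of the
form $\Gamma_0^V(\Phi)$.
\end{lem}
\begin{proof}
Polar coordinates $(kM,x)\mapsto ke^xK$ identify $K/M\times\Liea_+$ with
an open subset of $G/K$. Put $\Phi[v](ke^xK)=\varphi[p^V(k^{-1}v)](x)$
there and extend by zero. The $W$-homomorphisms $\Gamma_0^V(\Phi)$ and
$\varphi$ agree on $\Liea_+$, hence everywhere.
\end{proof}

\section{Cherednik operators and the commutant of the Laplacian}
\label{sec:H}
\begin{defn}[the graded Hecke algebra \cite{Lu}]
The algebra $\bH$ is $S(\Liea_\CC)\otimes\CC W$ as a vector space. It
contains both factors as subalgebras, $f\otimes w$ is the product $fw$,
and
\[
s_\alpha\,\xi=s_\alpha(\xi)\,s_\alpha-(m_\alpha+2m_{2\alpha})\,\alpha(\xi)
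\qquad(\alpha\in\Sigma^+\text{ simple},\ \xi\in\Liea),
\]
where $m_{2\alpha}=0$ if $2\alpha\notin\Sigma$. Its center is
$S(\Liea_\CC)^W$. With $w_0$ the longest element of $W$, the automorphism
$\theta_\bH$ is given by $\theta_\bH w=w$ and
$\theta_\bH\xi=-w_0\,w_0(\xi)\,w_0$.
\end{defn}

For $\alpha\in\Sigma$ put $c_\alpha=(1-e^{2\alpha})^{-1}$, and let
$\partial(f)$ be the constant coefficient operator attached to
$f\in S(\Liea_\CC)$. The \emph{Cherednik operator} for $\xi\in\Liea$ is
\begin{equation}\label{eq:T}
\sT(\xi)=\partial(\xi)-\rho(\xi)
+\sum_{\alpha\in\Sigma^+}m_\alpha\,\alpha(\xi)\,c_{-\alpha}(1-s_\alpha).
\end{equation}
(It belongs to the root system $2\Sigma$ with multiplicities
$m_\alpha/2$.) Let $L_\Liea\in S(\Liea_\CC)$ be the sum of the squares of
an orthonormal basis of $\Liea$, and put
\[
L_0=\partial(L_\Liea)
+\sum_{\alpha\in\Sigma^+}m_\alpha\coth\alpha\;\partial(H_\alpha).
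\]

\begin{prop}[\cite{Ch,Op} for (i), \cite{Sc} for (ii)]
\label{prop:Cherednik}
{\normalfont (i)} The operators \eqref{eq:T} and the natural action of $W$
define a representation $\sT$ of\/ $\bH$ on $C^\infty(\Liea)$ and on
$C^\infty(\Liea_\reg)$.

\noindent{\normalfont (ii)} The operator $L:=\sT(L_\Liea-|\rho|^2)$, which
commutes with $\sT(\bH)$, is given by
\[
L=L_0-\sum_{\alpha\in\Sigma^+}
\frac{m_\alpha|\alpha|^2}{2\sinh^2\alpha}(1-s_\alpha).
\]
\end{prop}

Conjugating \eqref{eq:T} by $w_0$ we obtain
\begin{equation}\label{eq:Ttheta}
\sT(\theta_\bH\xi)=-\partial(\xi)-\rho(\xi)
+\sum_{\alpha\in\Sigma^+}m_\alpha\,\alpha(\xi)\,c_{\alpha}(1-s_\alpha).
\end{equation}

Let $C$ be one of the chambers $\Liea_\pm$. A function $c$ on $C$ is said
to have the \emph{limit} $c_\infty\in\CC$ if $c(x+t\xi)\to c_\infty$ as
$t\to+\infty$ for all $x,\xi\in C$. Limits of differential operators are
taken coefficientwise, and are denoted by $\Lim_\pm$.

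\begin{lem}\label{lem:symbol}
Let $D$ be a rectangular matrix of differential operators of order
$\le d$ with smooth coefficients on $C$. Assume that $D$ has a limit and
that
\begin{equation}\label{eq:intertwine}
(L_0+q')D=D(L_0+q)
\end{equation}
for some smooth matrix-valued functions $q,q'$. Then the coefficients of
order $d$ in $D$ are constant on $C$. In particular, if the limit of $D$
is zero then $D=0$.
\end{lem}
\begin{proof}
Let $\sigma(x,\xi)$ be the symbol of order $d$ of $D$, where we identify
$\Liea^*$ with $\Liea$. As $L_0-\partial(L_\Liea)$ is a scalar vector
field, \eqref{eq:intertwine} shows that $[\partial(L_\Liea),D]$ has order
$\le d$. Its symbol of order $d+1$ is
$2\frac{d}{dt}\sigma(x+t\xi,\xi)\big|_{t=0}$, which therefore vanishes.
Hence for $x,\xi\in C$
\[
\sigma(x,\xi)=\lim_{t\to+\infty}\sigma(x+t\xi,\xi),
\]
and the right-hand side does not depend on $x$. Since $\sigma$ is
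polynomial in $\xi$, the first assertion follows. If $D$ were non-zero
with limit zero, its coefficients of highest order would be constants with
limit zero, which is absurd.
\end{proof}

Let $\bD$ be the algebra of differential operators on $\Liea_\reg$
generated by the $\partial(\xi)$ and the $c_\alpha$ $(\alpha\in\Sigma)$.
It is stable under conjugation by $W$. We have
\[
\partial(\xi)c_\alpha=2\alpha(\xi)(c_\alpha^2-c_\alpha),
\]
and $c_\alpha$ has limit $0$ or $1$ in $C$ according as $\alpha$ is
positive or negative on $C$. So the coefficients of elements of $\bD$ are
polynomials in the $c_\alpha$, their derivatives have limit $0$, and
$\Lim_\pm:\bD\to\partial(S(\Liea_\CC))$ are algebra homomorphisms.

For a finite-dimensional $W$-module $U$ put
\begin{gather*}
P_\bH(U)=\bH\otimes_{\CC W}U\simeq S(\Liea_\CC)\otimes U,\qquad
P_\bD(U)=\bD\otimes U,\\
\sF(U)=\Hom_W(U,C^\infty(\Liea_\reg)).
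\end{gather*}
On $P_\bD(U)$ the algebra $\bD$ acts by left multiplication and $W$ acts
diagonally. We extend each $\varphi\in\sF(U)$ to $P_\bD(U)$ by
$\varphi[\delta\otimes u]=\delta(\varphi[u])$; the extension commutes with
both actions. A linear map $D:U'\to P_\bD(U)$ is the same thing as a
matrix with entries in $\bD$, acting on $\varphi$ by
$D\varphi:=\varphi\circ D$. We write products of such matrix operators by
juxtaposition, and keep $\circ$ for composition of linear maps. Since
$s_\alpha\varphi[u]=\varphi[s_\alpha u]$, the operator $L$ acts on
$\sF(U)$ as a matrix operator of the form $L_0+q$.

Because $W$ permutes the chambers freely, the germ of a compactly
supported $\varphi\in\sF(U)$ at a given point is arbitrary. Therefore
\begin{equation}\label{eq:test}
\parbox{0.8\textwidth}{a matrix differential operator on $\Liea_\reg$, and
in particular an element of $P_\bD(U)$, is determined by its values on the
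compactly supported $\varphi\in\sF(U)$.}
\end{equation}
For instance, \eqref{eq:test} shows that \eqref{eq:T} defines an action
$\sT$ of $\bH$ on $P_\bD(U)$ which every $\varphi$ intertwines with the
action on $C^\infty(\Liea_\reg)$.

\begin{defn}\label{defn:tau}
Let $\tau:P_\bH(U)\to P_\bD(U)$ be the $W$-homomorphism
\[
\tau(h\otimes u)=\sT(\theta_\bH h)(1\otimes u).
\]
Let $\kappa:P_\bD(U)\to S(\Liea_\CC)\otimes U=P_\bH(U)$ be $\Lim_+$
followed by the substitution $\partial(\xi)\mapsto-\xi-\rho(\xi)$.
\end{defn}

The sums in \eqref{eq:T} and \eqref{eq:Ttheta} do not raise the order of
an element of $P_\bD(U)$, and they map it to an element with limit zero in
$\Liea_-$ and in $\Liea_+$ respectively. Hence, by induction on the degree
$d$ of a homogeneous $f\in S(\Liea_\CC)$,
\begin{align}
\Lim_-\sT(f)(1\otimes u)&=\partial\bigl(f(\cdot-\rho)\bigr)\otimes u,
\label{eq:limT}\\
\kappa\bigl(\tau(f\otimes u)\bigr)&=f\otimes u,\label{eq:kappatau}\\
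\tau(f\otimes u)&=(-1)^d\,\partial(f)\otimes u
+(\text{terms of order}<d).\label{eq:top}
\end{align}

The next proposition is the key to the second radial part formula.

\begin{prop}\label{prop:key}
Let $U,U'$ be finite-dimensional $W$-modules, and suppose
$D\in\Hom_W(U',P_\bD(U))$ satisfies $LD=DL$. Then
$\psi=\kappa\circ D:U'\to P_\bH(U)$ is a $W$-homomorphism and
$D=\tau\circ\psi$.
\end{prop}
\begin{proof}
By \eqref{eq:kappatau} it suffices to write $D=\tau\circ\psi$ with some
$W$-homomorphism $\psi$. We use induction on the order $d$ of $D$,
starting from $D=0$.

By Lemma \ref{lem:symbol} the coefficients of order $d$ are constant on
$\Liea_+$. They are meromorphic on $\Liea_\CC$, so they are constant on
all of $\Liea_\reg$. By \eqref{eq:top} there is thus a linear map
$\psi':U'\to P_\bH(U)$ such that $D-\tau\circ\psi'$ has order $<d$. Now
$D$ and $\tau$ are $W$-homomorphisms and $W$ preserves the order, so we
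may replace $\psi'$ by its average $|W|^{-1}\sum_ww\circ\psi'\circ w^{-1}$.
Then $\tau\circ\psi'$ is a $W$-homomorphism. As an operator
$\sF(U)\to\sF(U')$ it commutes with $L$, because
$\varphi[\tau(h\otimes u)]=\sT(\theta_\bH h)\varphi[u]$ and $L$ commutes
with $\sT(\bH)$. The induction hypothesis now applies to
$D-\tau\circ\psi'$.
\end{proof}

\section{Radial parts and Harish-Chandra homomorphisms}\label{sec:rad}
Consider the $(\Lieg_\CC,K)$-module
$P_G(V)=U(\Lieg_\CC)\otimes_{U(\Liek_\CC)}V$. We extend each
$\Phi\in\Hom_K(V,C^\infty(G/K))$ to it by
$\Phi[\Delta\otimes v]=\ell(\Delta)\Phi[v]$.

\begin{defn}[the generalized Harish-Chandra homomorphism \cite{O2}]
In view of $P_G(V)=\Lien_\CC P_G(V)\oplus(S(\Liea_\CC)\otimes V)$, a
linear map $\gamma:P_G(V)\to P_\bH(V^M)$ is defined by
\[
\gamma\bigl(\Lien_\CC P_G(V)\bigr)=\{0\},\qquad
\gamma(f\otimes v)=f(\cdot+\rho)\otimes p^V(v)\quad(f\in S(\Liea_\CC)).
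\]
\end{defn}

\begin{lem}\label{lem:R}
There is a unique linear map $R:P_G(V)\to P_\bD(V^M)$ such that
\begin{equation}\label{eq:R}
\gamma_0(\Phi[y])=\Gamma_0^V(\Phi)[R(y)]\quad\text{on }\Liea_\reg
\end{equation}
for all $y\in P_G(V)$ and $\Phi\in\Hom_K(V,C^\infty(G/K))$. It satisfies
$\kappa\circ R=\gamma$.
\end{lem}
\begin{proof}
For each $y$ there is at most one $R(y)$ with \eqref{eq:R}, by
Lemma \ref{lem:lift} and \eqref{eq:test}. Let $\alpha\in\Sigma^+$,
$X\in\Lieg_\alpha$ and $Z=X+\theta X\in\Liek$. For $x\in\Liea$ the element
\[
\Ad(e^x)Z=e^{-\alpha(x)}\bigl(Z-(1-e^{2\alpha(x)})X\bigr)
\]
lies in the Lie algebra of the stabilizer of $e^xK$. Hence
$\gamma_0(\ell(X)f)=c_\alpha\gamma_0(\ell(Z)f)$ on $\Liea_\reg$ for every
$f\in C^\infty(G/K)$. Also $\gamma_0(\ell(\xi)f)=-\partial(\xi)\gamma_0(f)$
for $\xi\in\Liea$. Together with \eqref{eq:factor} this gives
\begin{equation}\label{eq:rules}
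R(1\otimes v)=1\otimes p^V(v),\quad
R(\xi y)=-\partial(\xi)R(y),\quad
R(Xy)=c_\alpha R(Zy),
\end{equation}
each left-hand side existing as soon as the right-hand side does. The
terms $P_d$ of the degree filtration of $P_G(V)$ are $\Liek$-stable, so
$P_{d+1}=P_d+\Liea P_d+\Lien P_d$. Thus $R$ exists on every $P_d$ by
induction, and it is linear by uniqueness. Since $\Lim_+c_\alpha=0$, the
rules \eqref{eq:rules} also give $\kappa\circ R=\gamma$.
\end{proof}

For $a,b\in\{1,2\}$ and a linear map $D$ from $E^M$ to $P_\bD(V^M)$ or
$P_\bH(V^M)$, let $D_{ab}$ be its component from $E^M_a$ to $P_\bD(V^M_b)$
or $P_\bH(V^M_b)$. We use the same notation for matrix differential
operators with arbitrary smooth coefficients. Let
$L_\Lieg\in U(\Lieg_\CC)$ be the Casimir element.

\begin{lem}\label{lem:Casimir}
Let $\Phi\mapsto\Phi'$ be a map
\[
\Hom_K(V,C^\infty(G/K))\longrightarrow\Hom_K(E,C^\infty(G/K))
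\]
which commutes with $\ell(L_\Lieg)$, and let $D$ be a matrix differential
operator on $\Liea_\reg$ such that
$\Gamma_0^E(\Phi')=D\,\Gamma_0^V(\Phi)$ for all $\Phi$. Then each block
$D_{ab}$ satisfies an equation of the form \eqref{eq:intertwine}, and
$LD_{11}=D_{11}L$.
\end{lem}
\begin{proof}
Define $L_V:V^M\to P_\bD(V^M)$ by $L_V[v]=R(L_\Lieg\otimes v)$, so that
$\Gamma_0^V(\ell(L_\Lieg)\circ\Phi)=L_V\Gamma_0^V(\Phi)$. By
Lemma \ref{lem:lift} and \eqref{eq:test} the hypothesis gives
$L_ED=DL_V$. It remains to compute $L_V$.

Let $X$ run through the $X_{\alpha,i}$ $(\alpha\in\Sigma^+)$ and put
$Z=X+\theta X$. Then $[Z,X]=[\theta X,X]=H_\alpha$, and modulo
$U(\Lieg_\CC)\Liem$
\[
L_\Lieg\equiv L_\Liea-\sum_X\bigl(X\cdot\theta X+\theta X\cdot X\bigr)
=L_\Liea+\sum_X\bigl(2X^2-2XZ-H_\alpha\bigr).
\]
For $v\in V^M$ the rules \eqref{eq:rules} yield
\begin{align*}
R(XZ\otimes v)&=c_\alpha\otimes p^V(Z^2v),\\
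R(X^2\otimes v)&=c_\alpha R\bigl((XZ+H_\alpha)\otimes v\bigr)
=c_\alpha^2\otimes p^V(Z^2v)-c_\alpha\partial(H_\alpha)\otimes v.
\end{align*}
As $1-2c_\alpha=\coth\alpha$ and
$c_\alpha^2-c_\alpha=(2\sinh\alpha)^{-2}$, we find
\[
L_V[v]=L_0\otimes v
+\sum_{\alpha\in\Sigma^+}\frac1{2\sinh^2\alpha}\otimes\Omega_\alpha v.
\]
By Lemma \ref{lem:K} (ii) and Proposition \ref{prop:Cherednik} (ii),
$L_V$ is block diagonal, its blocks have the form $L_0+q$, and
$(L_V)_{11}=L$. The same holds for $L_E$, so the lemma follows on taking
blocks in $L_ED=DL_V$.
\end{proof}

\section{Radial part formula, I}\label{sec:I}
We begin with the right action of $U(\Lieg_\CC)^K$.

\begin{thm}[{the radial part formula \cite[Theorem 5.1]{O2}}]\label{thm:I}
Let $\Delta\in U(\Lieg_\CC)^K$ and $\Phi\in\Hom_K(V,C^\infty(G/K))$.

\noindent{\normalfont (i)} The map $r(\Delta)\circ\Phi$ is a
$K$-homomorphism, $\sT(\gamma(\Delta))\circ\Gamma_0^V(\Phi)$ is a
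$W$-homomorphism, and
\begin{equation}\label{eq:I1}
\tilde\Gamma_0^V\bigl(r(\Delta)\circ\Phi\bigr)
=\sT\bigl(\gamma(\Delta)\bigr)\circ\tilde\Gamma_0^V(\Phi).
\end{equation}

\noindent{\normalfont (ii)} For $\Phi\in\Hom_K^\ttt$ one has
$r(\Delta)\circ\Phi\in\Hom_K^\ttt$ and
\begin{equation}\label{eq:I2}
\Gamma_0^V\bigl(r(\Delta)\circ\Phi\bigr)
=\sT\bigl(\gamma(\Delta)\bigr)\circ\Gamma_0^V(\Phi).
\end{equation}

\noindent{\normalfont (iii)} For single-petaled $V$, \eqref{eq:I2} is
valid for every $\Phi$.
\end{thm}
\begin{proof}
The two equivariance statements hold because $r$ commutes with $\ell$ and
$\gamma(\Delta)\in S(\Liea_\CC)^W$ is central in $\bH$.

Write $\Delta\equiv\sum_\mu\Delta_\mu$ modulo $U(\Lieg_\CC)\Liek_\CC$,
where $\Delta_\mu\in U(\Lien_\CC+\Liea_\CC)$ has weight $\mu$ under
$\ad\Liea$. The term $\Delta_0\in S(\Liea_\CC)$ is the one in
\S\ref{sec:intro}, and every other $\mu$ is a non-empty sum of positive
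roots. Let $\trans(\cdot)$ be the anti-automorphism of $U(\Lieg_\CC)$
equal to $-1$ on $\Lieg$. For $f\in C^\infty(G/K)$ and $x\in\Liea$,
\[
r(\Delta_\mu)f(e^x)=\ell\bigl(\Ad(e^x)\,\trans\Delta_\mu\bigr)f(e^x)
=e^{\mu(x)}\,\ell(\trans\Delta_\mu)f(e^x).
\]
So Lemma \ref{lem:Casimir} applies to $\Phi'=r(\Delta)\circ\Phi$ with
\[
D[v]=\partial(\Delta_0)\otimes v
+\sum_{\mu\ne0}e^\mu R(\trans\Delta_\mu\otimes v)\qquad(v\in V^M),
\]
and $\Lim_-D$ is the scalar operator $\partial(\Delta_0)$.

On the other hand, $\sT(\gamma(\Delta))$ acts on $\sF(V^M_1)$ as the matrix
operator $D'[v]=\sT(\gamma(\Delta))(1\otimes v)$. It commutes with $L$,
and $\Lim_-D'=\partial(\Delta_0)$ by \eqref{eq:limT}. Hence
$D_{11}-D'$, $D_{12}$ and $D_{21}$ all have limit zero in $\Liea_-$, and
they vanish there by Lemma \ref{lem:symbol}.

Now a $W$-homomorphism into $C^\infty(\Liea)$ is determined by the
restrictions of its values to $\Liea_-$. The vanishing of $D_{11}-D'$ and
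$D_{12}$ therefore gives \eqref{eq:I1}. That of $D_{21}$ shows that
$r(\Delta)$ preserves $\Hom_K^\ttt$, and for $\Phi\in\Hom_K^\ttt$ both
sides of \eqref{eq:I2} are then zero on $V^M_2$. This proves (ii), of which
(iii) is the case $V^M_2=\{0\}$.
\end{proof}

\section{Radial part formula, II}\label{sec:II}
We turn to the left action of $U(\Lieg_\CC)$.

\begin{defn}[\cite{O2}]
For $\Psi\in\Hom_K(E,P_G(V))$ put
\[
\Gamma^E_V(\Psi)=\gamma\circ\Psi|_{E^M}:E^M\longrightarrow P_\bH(V^M),
\qquad
\tilde\Gamma^E_V(\Psi)=\Gamma^E_V(\Psi)_{11}.
\]
We write $\Psi\in\Hom_K^\oto$ when $\Gamma^E_V(\Psi)_{12}=0$, and
$\Psi\in\Hom_K^\ttt$ when $\Gamma^E_V(\Psi)_{21}=0$. For
$\Phi\in\Hom_K(V,C^\infty(G/K))$ define
$\Gamma_0(\Phi):P_\bH(V^M)\to C^\infty(\Liea)$ by
\[
\Gamma_0(\Phi)[h\otimes v]=\sT(\theta_\bH h)\,\gamma_0(\Phi[v]),
\]
and let $\tilde\Gamma_0(\Phi)$ be its restriction to $P_\bH(V^M_1)$.
\end{defn}

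\begin{thm}[{the radial part formula
\cite[Theorems 6.5 (i) and 7.3]{O2}}]\label{thm:II}
Let $\Psi\in\Hom_K(E,P_G(V))$ and $\Phi\in\Hom_K(V,C^\infty(G/K))$.

\noindent{\normalfont (i)}
$\tilde\Gamma^E_V(\Psi):E^M_1\to P_\bH(V^M_1)$ is a $W$-homomorphism.

\noindent{\normalfont (ii)} If $\Phi\in\Hom_K^\ttt$ or
$\Psi\in\Hom_K^\oto$, then
\begin{equation}\label{eq:II1}
\tilde\Gamma_0^E(\Phi\circ\Psi)
=\tilde\Gamma_0(\Phi)\circ\tilde\Gamma^E_V(\Psi).
\end{equation}

\noindent{\normalfont (iii)} If $\Phi\in\Hom_K^\ttt$ and
$\Psi\in\Hom_K^\ttt$, then $\Phi\circ\Psi\in\Hom_K^\ttt$ and
\begin{equation}\label{eq:II2}
\Gamma_0^E(\Phi\circ\Psi)=\Gamma_0(\Phi)\circ\Gamma^E_V(\Psi).
\end{equation}
\end{thm}
\begin{proof}
Put $D=R\circ\Psi|_{E^M}$, $\psi=\Gamma^E_V(\Psi)$ and
$\varphi=\Gamma_0^V(\Phi)$. By continuity it is enough to verify the
formulas on $\Liea_\reg$, where Lemma \ref{lem:R} and
Definition \ref{defn:tau} give
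\begin{equation}\label{eq:three}
\Gamma_0^E(\Phi\circ\Psi)=\varphi\circ D,\qquad
\Gamma_0(\Phi)=\varphi\circ\tau,\qquad
\kappa\circ D_{ab}=\psi_{ab}.
\end{equation}
By the first equality $\varphi\circ D$ is a $W$-homomorphism, so
$\varphi$ annihilates $D[we]-wD[e]$ for $w\in W$ and $e\in E^M$. As $\Phi$
is arbitrary, $D$ is a $W$-homomorphism by Lemma \ref{lem:lift} and
\eqref{eq:test}. Since $L_\Lieg$ is central, Lemma \ref{lem:Casimir}
applies to $\Phi'=\Phi\circ\Psi$. Proposition \ref{prop:key} for $D_{11}$
now proves (i), together with
\begin{equation}\label{eq:D11}
D_{11}=\tau\circ\psi_{11}.
\end{equation}
If $\psi_{ab}=0$, then $\Lim_+D_{ab}=0$. In that case $D_{ab}$ vanishes on
$\Liea_+$ by Lemma \ref{lem:symbol}, and hence on $\Liea_\reg$, its
coefficients being meromorphic. Thus
\begin{equation}\label{eq:Dab}
D_{ab}=0\iff\psi_{ab}=0.
\end{equation}

From \eqref{eq:three} and \eqref{eq:D11} we get
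\begin{align}
\tilde\Gamma_0^E(\Phi\circ\Psi)
&=\tilde\Gamma_0(\Phi)\circ\tilde\Gamma^E_V(\Psi)+\varphi\circ D_{12},
\label{eq:row1}\\
\Gamma_0^E(\Phi\circ\Psi)\big|_{E^M_2}
&=\varphi\circ D_{21}+\varphi\circ D_{22}.\label{eq:row2}
\end{align}
If $\Phi\in\Hom_K^\ttt$, then $\varphi$ vanishes on $P_\bD(V^M_2)$, so
$\varphi\circ D_{12}=0$ and $\varphi\circ D_{22}=0$. If
$\Psi\in\Hom_K^\oto$, then $D_{12}=0$ by \eqref{eq:Dab}. Either way
\eqref{eq:row1} becomes \eqref{eq:II1}, which proves (ii).

Under the assumptions of (iii) we also have $D_{21}=0$ by \eqref{eq:Dab}.
Hence \eqref{eq:row2} is zero, that is, $\Phi\circ\Psi\in\Hom_K^\ttt$.
Moreover $\Gamma_0(\Phi)$ vanishes on $P_\bH(V^M_2)$ and $\psi_{21}=0$. So
\eqref{eq:II2} reads $0=0$ on $E^M_2$, while on $E^M_1$ it is
\eqref{eq:II1}.
\end{proof}

\begin{rem}
The conditions on $\Psi$ are necessary as well. Indeed
\eqref{eq:Dab}--\eqref{eq:row2}, Lemma \ref{lem:lift} and \eqref{eq:test}
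show that \eqref{eq:II1} holds for all $\Phi$ only if
$\Psi\in\Hom_K^\oto$, and that $\Phi\mapsto\Phi\circ\Psi$ preserves
$\Hom_K^\ttt$ only if $\Psi\in\Hom_K^\ttt$.
\end{rem}

\end{document}
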